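\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{THE BASIS NUMBER DEPENDS ON THE FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{basis number} of a graph is the least $k$ for which its binary cycle space has a basis that uses no edge more than $k$ times. It is at most $2$ exactly for planar graphs, and it is $O(\log n)$ for all $n$-vertex graphs. The definition makes sense over any field, and we show that the choice of field matters as much as it possibly can. For every prime $p$ there are graphs of bounded degree whose basis number is $\Omega(\log n)$ in characteristic $p$ and at most $3$ in every other characteristic. Thus the link between sparse bases and topology in MacLane's planarity criterion fails at the first step beyond planarity: some $1$-planar graphs of basis number $3$ can be made simply connected only by gluing $\Omega(\log n)$ discs to one edge. It also follows that the worst-case ratio between the weights of minimum undirected and directed cycle bases is $\Theta(\log n)$, and likewise for integral and undirected cycle bases.
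\end{abstract}

\section{Introduction}

The cycles of a graph $G$ span a vector space, its cycle space, and a cycle basis describes this space with as few cycles as possible. (Section~\ref{sec:prelim} gives the definitions.) Cycle bases are used for electrical networks, periodic scheduling and quantum codes. These applications call for rational, integer and binary coefficients, respectively \cite{survey,FH}. For binary coefficients, a classical result relates the cycle space to drawings.

\begin{lem}[MacLane \cite{maclane}]\label{lem:maclane}
The planar graphs are precisely the graphs whose binary cycle space has a basis that uses no edge more than twice.
\end{lem}

Schmeichel \cite{schmeichel} defined the \emph{basis number} $b(G)$ as the least $k$ such that some binary cycle basis uses no edge more than $k$ times, and showed that it is unbounded. Bazargani, Biedl, Bose, Maheshwari and Miraftab \cite{source} proved that it is unbounded even for $1$-planar graphs, but at most $3$ or $4$ for several subclasses. It is bounded for graphs of bounded genus (Lehner and Miraftab \cite{LM}), of bounded pathwidth (Miraftab, Morin and Yuditsky \cite{MMY}), and with an excluded minor (Geniet and Giocanti \cite{GG}). For general $n$-vertex graphs, Freedman and Hastings \cite{FH} gave the bound $O(\log^2 n)$. Knauer \cite{knauer} improved this to the optimal $O(\log n)$, answering a question from \cite{source}.

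These results deduce a sparse basis from the structure of a graph. The deeper half of MacLane's criterion goes the other way, and says that a sparse basis has a topological cause. If $G$ is connected and $b(G)\le2$, then one can glue discs to $G$, at most two along each edge, so as to obtain a simply connected space. The boundaries of the discs then generate the cycle space over every field at once. The bases of Freedman and Hastings also kill the fundamental group, which is what they were designed for.

In this paper we ask whether anything like this holds for basis number $3$ and beyond. Does a bounded basis number always come from a simply connected complex with boundedly many discs per edge? Is it at least independent of the coefficients? The answer to both questions is no, by the largest possible margin. Write $b_p(G)$ for the basis number in characteristic $p$, so that $b=b_2$.

\begin{thm}\label{thm:main}
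For every prime $p$ there are constants $c>0$ and $\Delta$ such that, for all sufficiently large $n$, some connected simple graph $G$ with $n$ vertices and maximum degree at most $\Delta$ has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item One family of cycles, which uses no edge more than three times, generates the cycle space of $G$ over every field of characteristic other than $p$.
\item Every family of cycles that generates the cycle space of $G$ over a field of characteristic $p$ has at least $cn$ members of length at least $c\log n$.
\end{enumerate}
In particular, $b_p(G)=\Omega(\log n)$, while $b_\ell(G)\le3$ for $\ell=0$ and for every prime $\ell\ne p$.
\end{thm}

The case $p=3$ answers the two questions above. The theorem also determines how far apart three standard kinds of minimum cycle basis can be. Liebchen and Rizzi \cite{LR} showed that directed, undirected and integral bases can have different minimum weights; see also the survey \cite{survey}. A theorem of Rizzi \cite{rizzi} bounds the ratios by $O(\log n)$. To our knowledge, they were not known to be unbounded. We show that Rizzi's bound is attained at both steps. The closest question we know of is due to Elek \cite{elek}. He asked whether, along a sequence of graphs of bounded degree, the rank of the short cycles can depend on the field by a linear amount. Theorem~\ref{thm:main} requires such a dependence at logarithmic length, together with exact generation and a bound at every edge.

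The proof has two parts. The first turns any sparse linear system of large girth into a graph whose cycles are hard to generate exactly where the system has many solutions. The second builds a system with many solutions in characteristic $p$ and no nonzero solution in any other characteristic.

Several ideas are borrowed. Killing homology with chains of commuting elements goes back to Gaboriau \cite{gaboriau}; see also \cite{AGN}. The plan of using commutation so that only a linear system on the remaining edges survives is recalled from a recent OpenAI preprint on the fixed price problem, though no result from it is used. Spreading cycles over parallel levels is standard in quantum weight reduction \cite{hastings}. Our linear system comes from a Lang covering \cite{lang} modelled on the supersingular locus of a Hilbert modular surface \cite{BG}. We analyse it with the Cartier operators familiar from Christol's theorem \cite{christol}, and bound its girth in the manner of Margulis \cite{margulis}. Tan and Zhu \cite{TZ} use Frobenius identities to find many codewords on other graph covers. Apart from textbook facts, the only external result in the proof of Theorem~\ref{thm:main} is Lemma~\ref{lem:FH} below.

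Section~\ref{sec:operations} collects two graph operations. Section~\ref{sec:main} proves the theorem and its consequences, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and each edge has a reference orientation.

\paragraph{Cycle space.}
Let $\F$ be a field. A cycle of $G$, traversed in one direction, gives a vector in $\F^{E(G)}$ with entries $0,\pm1$. These vectors span the \emph{cycle space} $\cC_\F(G)$, whose dimension does not depend on $\F$. A family of cycles \emph{generates over} $\F$ if it spans $\cC_\F(G)$. This depends only on the characteristic of $\F$.

A basis of cycles is \emph{directed} if it is a basis over $\Q$, \emph{undirected} if it is a basis over $\F_2$, and \emph{integral} if it is a basis over every field. It is \emph{weakly fundamental} if it can be ordered so that each cycle has an edge in no earlier cycle. Weakly fundamental bases are integral.

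\paragraph{Basis number.}
The \emph{charge} of an edge with respect to a family of cycles is the number of members that contain it. The charge of the family is the largest charge of an edge. For $p$ a prime or $0$, let $b_p(G)$ be the least charge of a family that generates in characteristic $p$. Every generating family contains a basis, so $b_2=b$. Integer vectors that are independent modulo $p$ are independent over $\Q$, so $b_0\le b_p$. Subdividing an edge changes none of these numbers, and face boundaries show that they are all at most $2$ for planar graphs.

\begin{exa}
Embed the Petersen graph in the projective plane with six pentagonal faces. Every edge lies on two faces. In characteristic other than $2$, a linear dependency among the faces would orient the surface. The six faces are therefore independent, and the cycle space has dimension six. So $b_p\le2$ for all $p\neq2$, whereas $b_2\ge3$ by Lemma~\ref{lem:maclane}.
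\end{exa}

\begin{lem}[{Freedman and Hastings \cite[Lemma A.0.2]{FH}}]\label{lem:FH}
Every $n$-vertex graph has a weakly fundamental basis of charge $O(\log^2 n)$.
\end{lem}

\paragraph{Labelings.}
A \emph{labeling} assigns an element $\theta(u,v)=-\theta(v,u)$ of $\F$ to every edge $uv$. It \emph{vanishes} on a closed walk if its sum along the walk is zero. It is a \emph{gradient} if $\theta(u,v)=\varphi(v)-\varphi(u)$ for some \emph{potential} $\varphi\colon V(G)\to\F$. The gradients are exactly the labelings that vanish on all cycles.

From now on fix a prime $p$. Let $\mu_L(G)$ be the codimension in $\cC_{\F_p}(G)$ of the span of the cycles of length at most $L$. Every family that generates over $\F_p$ has at least $\mu_L(G)$ members longer than $L$. Linear duality gives the following.

\begin{fact}\label{fact:dual}
A family generates over $\F$ if and only if every $\F$-labeling that vanishes on it is a gradient. The $\F_p$-labelings that vanish on all cycles of length at most $L$ form, modulo gradients, a space of dimension $\mu_L(G)$.
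\end{fact}

\section{Operations and Charges}\label{sec:operations}

The first operation reduces any bounded charge to $3$.

\begin{lem}\label{lem:parallel}
Let $\cB$ be a family of cycles of $G$ with charge at most $k$. Obtain $G'$ by replacing each edge with $k$ internally disjoint paths of length two. Then $G'$ has a family of charge at most $3$ that generates over every field over which $\cB$ does. Moreover, $\mu_{2L}(G')\ge\mu_L(G)$ for all $L$.
\end{lem}

\begin{proof}
Route the members of $\cB$ that use an edge along different paths. For each edge, add the $k-1$ four-cycles formed by consecutive paths. The resulting family has charge at most $3$.

Collapsing every path to its original edge maps $\cC_\F(G')$ onto $\cC_\F(G)$, and the added four-cycles span the kernel. This proves the first claim. A cycle of length at most $2L$ is mapped to zero or to a cycle of length at most $L$, which proves the second.
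\end{proof}

The second operation takes care of the cycles in a small subgraph. To \emph{attach a tower of height $h$} to a subgraph $Z=Z_0$ of $G$, add disjoint copies $Z_1,\dots,Z_h$ of $Z$ and join corresponding vertices of $Z_{i-1}$ and $Z_i$ for each $i$.

\begin{lem}\label{lem:tower}
Let $a$ be a positive integer, and let $h$ be sufficiently large in terms of $a$. Suppose that $Z$ has at most $h^a$ vertices and maximum degree at most $D$. Then a tower of height $h$ on $Z$ contains a family of cycles of charge at most $4a+4+D$ whose span contains $\cC_\F(Z)$ for every field $\F$.
\end{lem}

\begin{proof}
Take the four-cycles formed by consecutive copies of each edge of $Z$. They give charge at most $2$ to edges within a level, and at most $D$ to edges between levels. The difference between a cycle of $Z$ and any of its copies is in their span.

By Lemma~\ref{lem:FH}, $Z$ has an integral basis of charge at most $\sqrt h$. Copy each of its cycles to an independent, uniformly random level among $Z_1,\dots,Z_h$. A given edge of a given level receives at least $j$ cycles with probability at most $(\sqrt h/h)^j$. There are at most $h^{2a+1}$ such edges. Taking $j=4a+3$ shows that, for some choice, each receives at most $4a+2$ cycles. Add these copies to the family.
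\end{proof}

\section{The basis number over different fields}\label{sec:main}

\subsection{From linear systems to graphs}

\begin{defn}
A \emph{system} consists of a finite set $\Omega$ of \emph{points} and a family of subsets of $\Omega$, called \emph{equations}. Each equation has at least two points, and each point lies in some equation. A \emph{solution} over $\F$ is a function $\Omega\to\F$ that sums to zero on every equation. The \emph{incidence graph} joins each equation to its points.
\end{defn}

The aim of this subsection is the following reduction.

\begin{prop}\label{prop:transfer}
Fix $\Delta$ and $\varepsilon>0$, and let $N$ be sufficiently large. Suppose that a system with $N$ points satisfies these conditions:
\begin{enumerate}[label=\rm(S\arabic*)]
\item its incidence graph has maximum degree at most $\Delta$ and girth at least $\varepsilon\log N$;
\item its solutions over $\F_p$ form a space of dimension at least $\varepsilon N$;
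\item it has no nonzero solution over any field of characteristic other than $p$.
\end{enumerate}
Then some graph of bounded degree with $n$ vertices, where $N\le n\le N^{O(1)}$, satisfies {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main}. All constants depend only on $\Delta$ and $\varepsilon$.
\end{prop}

We will represent points by edges and equations by polygons. The extra edges needed to close the polygons create many unwanted cycles. To generate those cheaply we use matrices that commute in a prescribed pattern.

Let $Y$ be a bipartite graph with sides $V^-,V^+$ and maximum degree at most $\Delta$, and let $\K$ be a field with at least $|V(Y)|$ elements. A \emph{word} is a sequence of letters $(u,\lambda)\in V(Y)\times\K$. A \emph{move} deletes a letter $(u,0)$, replaces consecutive letters $(u,\lambda)(u,\lambda')$ by $(u,\lambda+\lambda')$, or swaps two consecutive letters whose vertices are adjacent in $Y$. A word is \emph{trivial} if moves can turn it into the empty word. Let $T_-,T_+$ be indeterminates, and put $T_u=T_\pm$ for $u\in V^\pm$.

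\begin{lem}\label{lem:words}
There are pairwise linearly independent matrices $e_u\in\Mat_{\Delta+2}(\K)$, for $u\in V(Y)$, such that $e_ue_w=0$ whenever $u=w$ or $uw\in E(Y)$, and
\[
 \prod_i\,(I+\lambda_iT_{u_i}e_{u_i})\ne I
\]
for every nontrivial word $(u_1,\lambda_1)(u_2,\lambda_2)\cdots$.
\end{lem}

\begin{proof}
Choose distinct $x_u\in\K$. Let $c_u$ be the column $(1,x_u,\dots,x_u^{\Delta+1})^{\mathsf T}$. Let $\rho_u$ be the row of coefficients of $\prod_w(X-x_w)$, where $w$ ranges over $u$ and its neighbours. Then $\rho_uc_w=0$ if and only if $u=w$ or $uw\in E(Y)$. Put $e_u=c_u\rho_u$. Only the claim about words needs proof.

Moves do not change the product. We may therefore assume that the word is nonempty and cannot be shortened by moves. Then all $\lambda_i$ are nonzero and consecutive vertices are distinct. If all $j$ letters are in $V^-$, the coefficient of $T_-^j$ is
\[
 \lambda_1\cdots\lambda_j\;c_{u_1}(\rho_{u_1}c_{u_2})\cdots(\rho_{u_{j-1}}c_{u_j})\rho_{u_j}\neq0.
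\]
Otherwise, number only the letters in $V^+$, and write the product as
\[
 g_0(I+\lambda_1T_+e_{u_1})g_1\cdots(I+\lambda_jT_+e_{u_j})g_j,
\]
where each $g_i$ is the product of a run of letters in $V^-$. The $g_i$ are invertible, so the coefficient of $T_+^j$ is nonzero provided that $\rho_{u_i}g_ic_{u_{i+1}}\ne0$ for $1\le i<j$.

Remove from the run of $g_i$ its longest prefix of neighbours of $u_i$, and then the longest remaining suffix of neighbours of $u_{i+1}$. This does not change $\rho_{u_i}g_ic_{u_{i+1}}$. If nothing remains, then $u_i\ne u_{i+1}$, since otherwise these two letters could be merged. Hence $\rho_{u_i}c_{u_{i+1}}\ne0$. If letters with vertices $w_1,\dots,w_k$ remain, then the coefficient of $T_-^k$ is a nonzero multiple of
\[
 (\rho_{u_i}c_{w_1})(\rho_{w_1}c_{w_2})\cdots(\rho_{w_k}c_{u_{i+1}}),
\]
and each factor is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
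We construct the graph and then verify the two properties.

\medskip\noindent\textbf{Step 1: Polygons.}
Define a graph $X$ with two vertices $v^-,v^+$ and a \emph{main edge} $v^-v^+$ for each point $v$. Order each equation cyclically as $v_1,\dots,v_k$, and add the \emph{links} $v_i^+v_{i+1}^-$. These links and the main edges of the equation form a cycle, its \emph{polygon}. The links form a bipartite graph $Y$ on $V(X)$ with degrees between $1$ and $\Delta$. A solution $f$ gives a labeling of $X$, equal to $f(v)$ on $(v^-,v^+)$ and zero on the links, that vanishes on all polygons.

\medskip\noindent\textbf{Step 2: Layers.}
Put $L=\lfloor\frac12\varepsilon\log N\rfloor-3$ and $D=\Delta+5$. Choose a prime $r$ with
\[
 ND^{L+1}\le r\le 2ND^{L+1}.
\]
Let $\K=\F_{r^2}$, with basis $1,\omega$ over $\F_r$, and let $\Gamma=\GL_{\Delta+2}(\K)$. Both $r$ and $|\Gamma|$ are $N^{O(1)}$. Take the matrices $e_u$ of Lemma~\ref{lem:words}. For nonzero $\tau_-,\tau_+\in\K$, to be chosen shortly, put
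\[
 z_u(\lambda)=I+\lambda\tau_\pm e_u\quad(u\in V^\pm),\qquad U_u=\{z_u(\lambda):\lambda\in\K\}.
\]
The graph $G_0$ has vertex set $V(X)\times\Gamma$. Each \emph{layer} $V(X)\times\{\gamma\}$ carries a copy of $X$. In addition, \emph{rungs} join $(u,\gamma)$ to $(u,\gamma z_u(\lambda))$ for $\lambda\in\{\pm1,\pm\omega\}$. The maximum degree is at most $D$.

The rungs along a walk spell a word. The set of words spelled by walks of length at most $L$ does not depend on $\tau_\pm$, and it has at most $2N(1+D+\dots+D^L)\le r$ members. For each nontrivial one, Lemma~\ref{lem:words} gives a nonzero polynomial of degree at most $L$ in $T_-,T_+$, namely an entry of its product minus $I$. The product of these polynomials and $T_-T_+$ has degree at most $Lr+2<|\K|$. Choose $(\tau_-,\tau_+)$ where it is nonzero. Then
\begin{equation}\label{eq:trivial}
 \text{every closed walk of length at most $L$ in $G_0$ spells a trivial word.}
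\end{equation}

\medskip\noindent\textbf{Step 3: The tower.}
A \emph{fibre} is a set $\{u\}\times\gamma U_u$ together with its rungs. It is an $r\times r$ toroidal grid, and the fibres partition $V(G_0)$. For a link $uw$, the groups $U_u$ and $U_w$ commute and intersect trivially. A \emph{cell} is a set $\{u,w\}\times\gamma U_uU_w$ together with its rungs and links. A cell consists of $2r^2$ fibres and has diameter at most $2r+2$. Every fibre lies in a cell, and there are at most $\Delta N|\Gamma|/r^4$ cells.

Choose a \emph{root} vertex in each fibre and a \emph{hub} vertex in each cell. Within each cell, join the hub to the roots of all its fibres by shortest paths. Let $Z$ be the union of these paths. Each has at most $4r$ vertices, so
\begin{equation}\label{eq:Z}
 |V(Z)|\le 8\Delta N|\Gamma|/r.
\end{equation}
Obtain $G_1$ by attaching a tower of height $\lceil\sqrt r\,\rceil$ to $Z$. Then $G_1$ has bounded degree and $\Theta(N|\Gamma|)$ vertices.

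\medskip\noindent\textbf{Step 4: A generating family.}
Let $\cB$ consist of the following cycles:
\begin{enumerate}[label=(\roman*)]
\item all polygons in all layers;
\item in each fibre, all grid squares and all $2r$ straight cycles of length $r$;
\item for each link $uw$, each $\gamma\in\Gamma$, each $z\in\{z_u(1),z_u(\omega)\}$ and each $z'\in\{z_w(1),z_w(\omega)\}$, the octagon
\[
 (u,\gamma),(u,\gamma z),(w,\gamma z),(w,\gamma zz'),(u,\gamma zz'),(u,\gamma z'),(w,\gamma z'),(w,\gamma);
\]
\item the family of Lemma~\ref{lem:tower}, which applies with bounded $a$ because $|V(Z)|\le r^{O(1)}$.
\end{enumerate}
The straight cycles are edge-disjoint, and the other cycles in (i)--(iii) have bounded length. Hence $\cB$ has bounded charge.

Let $\F$ have characteristic other than $p$, and let $\theta$ be an $\F$-labeling that vanishes on $\cB$. We first show that $\theta$ is a gradient on each cell. By (ii) it is a gradient on each fibre, so for this purpose we may assume that it is zero on the rungs. For $a\in U_u$ and $b\in U_w$, let $y(a,b)$ be its value on the link from $(u,\gamma ab)$ to $(w,\gamma ab)$. By (iii), the mixed differences of $y$ along generators of $U_u$ and $U_w$ vanish. Thus $y(a,b)=y_1(a)+y_2(b)$ for some functions $y_1,y_2$. The potential equal to $-y_2(b)$ at $(u,\gamma ab)$ and to $y_1(a)$ at $(w,\gamma ab)$ is as required.

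By (iv), $\theta$ is also a gradient on $Z$. Subtract a gradient so that it is zero on $Z$. On each cell, choose the potential that is zero at the hub. It is then zero at every root in the cell. Two cells that share a vertex share its entire fibre, and their potentials agree on that fibre because they agree at its root. So the potentials combine into one function on $V(G_0)$.

After subtracting its gradient, $\theta$ is zero on all rungs and links. By (i), its values on the main edges of each layer form a solution, and by (S3) they are zero. Thus the span of $\cB$ contains $\cC_\F(G_0)$. The four-cycles in (iv) reduce any cycle of $G_1$ to a closed walk in $G_0$. Therefore $\cB$ generates over $\F$.

\medskip\noindent\textbf{Step 5: Short cycles in characteristic $p$.}
Choose an arbitrary solution $f_\gamma$ over $\F_p$ for each $\gamma\in\Gamma$. Let $\theta$ be given by $f_\gamma$ on the main edges of layer $\gamma$, and let it be zero on all other edges of $G_1$. We claim that $\theta$ vanishes on every cycle $W$ of $G_0$ of length at most $L$.

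Call a vertex of $X$, and its point, \emph{visited} if it occurs as a first coordinate on $W$. Consider all equations that contain a visited point, together with all their points. In the incidence graph they form a connected subgraph within distance $L+2$ of one point. Since the girth is at least $2L+6$, this subgraph is a tree.

Let $X_W$ be the union of the polygons of these equations. The polygons can be ordered so that each one after the first meets the earlier ones in exactly one main edge and its ends. Extending a potential one polygon at a time, we find for every $\gamma$ a potential $\varphi_\gamma$ of $f_\gamma$ on $X_W$. Every link between visited vertices lies in $X_W$, so
\begin{equation}\label{eq:link}
 \varphi_\gamma(u)=\varphi_\gamma(w)\quad\text{for all $\gamma$, whenever $u,w$ are visited and $uw\in E(Y)$.}
\end{equation}

Suppose that $W$ starts in layer $\gamma_0$ and spells $(u_1,\lambda_1)\cdots(u_j,\lambda_j)$. Put $\gamma_i=\gamma_{i-1}z_{u_i}(\lambda_i)$, so that $\gamma_j=\gamma_0$. Summing the potential differences between consecutive rungs shows that the sum of $\theta$ along $W$ is
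\begin{equation}\label{eq:sum}
 \sum_{i=1}^j\bigl(\varphi_{\gamma_{i-1}}(u_i)-\varphi_{\gamma_i}(u_i)\bigr).
\end{equation}
This expression makes sense for any word on the visited vertices, and moves do not change it. Indeed, a letter $(u,0)$ contributes zero. If $u_i$ and $u_{i+1}$ are equal or adjacent in $Y$, then by \eqref{eq:link} their two terms add up to $\varphi_{\gamma_{i-1}}(u_i)-\varphi_{\gamma_{i+1}}(u_i)$, which is unaffected by merging or swapping them. By \eqref{eq:trivial}, the sum \eqref{eq:sum} is zero. This proves the claim.

Now require also that $\theta$ be zero on each main edge with an end within distance $L$ of $Z$ in $G_0$. By \eqref{eq:Z}, these are at most $|V(Z)|D^{L+1}\le8\Delta|\Gamma|$ linear conditions. A cycle of $G_1$ of length at most $L$ that is not contained in $G_0$ can use only such main edges. So $\theta$ now vanishes on all cycles of $G_1$ of length at most $L$.

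If $\theta$ is a gradient, then its potential is constant on each fibre. The gradients among our labelings therefore form a space of dimension at most $2N|\Gamma|/r^2\le|\Gamma|$. By (S2) and Fact~\ref{fact:dual},
\[
 \mu_L(G_1)\ge(\varepsilon N-8\Delta-1)|\Gamma|.
\]
Apply Lemma~\ref{lem:parallel} to $G_1$ and $\cB$. The resulting graph has bounded degree and $n=\Theta(N|\Gamma|)$ vertices, and it satisfies (a). It has $\mu_{2L}=\Omega(n)$ with $L=\Omega(\log n)$, so it satisfies (b).
\end{proof}

\subsection{Functions of low degree}

It remains to construct systems that satisfy (S1)--(S3). Their solutions in characteristic $p$ will be functions that have low degree along many lines. The next lemma supplies such functions. Its key feature is that the degree bound does not depend on $M$.

Let $s$ be a power of $p$, and let $q=s^2$. For a vector or matrix $A$, write $A^{(s)}$ for the result of raising each entry to the power $s$.

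\begin{lem}\label{lem:functions}
Let $P=\F_q[x_1,\dots,x_m]$. Let $\Phi\in\GL_{M+1}(P)$ have first row $(1,0,\dots,0)$, and suppose that the entries of $\Phi$ and $\Phi^{-1}$ have degree at most $d$. For $z=(1,z_1,\dots,z_M)^{\mathsf T}$, consider the relation
\begin{equation}\label{eq:frob}
 z^{(s)}=\Phi(x)z.
\end{equation}
Let $\Omega$ be the set of pairs $(x,z)$ over $\F_q$ that satisfy it. Assume that every $x\in\F_q^m$ occurs in at least $s^M$ such pairs, and that $K=(4d+1)m+1$ is less than $q$.

Then there is a space of functions $f\colon\Omega\to\F_q$, of dimension at least $s^M/m!$, with the following property. Whenever $(x(\lambda),z(\lambda))$ satisfies \eqref{eq:frob} over $\F_q[\lambda]$ and has entries of degree at most one, the function $\lambda\mapsto f(x(\lambda),z(\lambda))$ on $\F_q$ is given by a polynomial of degree at most $K$.
\end{lem}

\begin{proof}
Let $R$ be the quotient of $P[z_1,\dots,z_M]$ by the relations \eqref{eq:frob}. Their leading monomials $z_i^s$ are pairwise coprime. So $R$ is a free $P$-module with basis $z^\beta$, for $\beta\in\{0,\dots,s-1\}^M$. For $f\in R$, let $\deg f$ be the largest degree of a coefficient of $f$ in this basis. Below, $C$ denotes constants that may depend on $R$, but not on $f$.

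The $P$-span of the elements $(z^\beta)^s$ is a subring that contains all $s$th powers. It contains the entries of $z=\Phi^{-1}z^{(s)}$, so it is all of $R$. These $s^M$ elements are therefore another basis. Consequently $f^s=0$ implies $f=0$. Also, since every element of $\F_q$ is an $s$th power, every $f\in R$ can be written as
\begin{equation}\label{eq:cartier}
 f=\sum_{\gamma\in J}x^\gamma f_\gamma^{\,s},\qquad f_\gamma\in R,\quad J=\{0,\dots,s-1\}^m.
\end{equation}

Define
\[
 \delta(f)=\limsup_{j\to\infty}s^{-j}\deg\bigl(f^{s^j}\bigr).
\]
Then $\delta(f+g)\le\max\{\delta(f),\delta(g)\}$ and $\delta(f^s)=s\delta(f)$, and $\delta(af)\le\deg a+\delta(f)$ for $a\in P$. Iterating the inequality $\deg(f^s)\le s\deg f+C$ gives $\delta(f)\le\deg f+C$. Let $R_k$ be the $\F_q$-space of all $f$ with $\delta(f)\le k$. We show that evaluating $R_K$ on $\Omega$ gives the required functions.

\medskip\noindent\textbf{Step 1: Restriction to lines.}
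A pair $(x(\lambda),z(\lambda))$ as in the statement defines a homomorphism $\pi\colon R\to\F_q[\lambda]$ with $\deg\pi(f)\le\deg f+(s-1)M$. Apply this to $f^{s^j}$, divide by $s^j$, and let $j$ grow. We get $\deg\pi(f)\le\delta(f)$.

\medskip\noindent\textbf{Step 2: Evaluation is injective on $R_K$.}
Fixing $x\in\F_q^m$ turns $R$ into an algebra of dimension $s^M$ with at least $s^M$ distinct homomorphisms to $\F_q$. Distinct homomorphisms are linearly independent, so there are exactly $s^M$ and their common kernel is zero. Hence, if $f$ vanishes on $\Omega$, its coefficients vanish on $\F_q^m$. They lie in the ideal generated by the polynomials $x_i^q-x_i$.

For $Q=s^j$, the coefficients of $f^Q$ then lie in the ideal generated by the $(x_i^q-x_i)^Q$. These generators are monic of degree $qQ$ in separate variables, so every nonzero element of this ideal has degree at least $qQ$. If $f\ne0$ then $f^Q\ne0$, and so $\delta(f)\ge q>K$.

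\medskip\noindent\textbf{Step 3: Derivatives.}
Let $\xi=(\xi_1,\dots,\xi_m)$ be new variables. There is a unique matrix $H$ over $P[[\xi]]$ with constant term $I$ such that
\[
 H=\Phi(x+\xi)^{-1}H^{(s)}\Phi(x).
\]
Indeed, the terms of order $j\ge1$ in $\xi$ on the right involve only terms of $H$ of order at most $j/s$. Induction shows that the first row of $H$ is $(1,0,\dots,0)$. It also shows that the terms of order $j\ge1$ have degree at most $4dj-2d$ in $x$. For this, note that the constant term of $H$ contributes degree at most $2d$, while a term of order $j'$, with $1\le j'\le j/s$, contributes degree at most $2d+s(4dj'-2d)\le4dj-2d$.

Since $(Hz)^{(s)}=H^{(s)}\Phi(x)z=\Phi(x+\xi)Hz$, the substitution $x\mapsto x+\xi$, $z\mapsto Hz$ defines a ring homomorphism
\[
 R\to R[[\xi]],\qquad f\mapsto\sum_\alpha(D_\alpha f)\,\xi^\alpha,
\]
with $D_0f=f$. Each $D_\alpha f$ is a combination of monomials in $z$ of total degree at most $(s-1)M$, with coefficients of degree at most $\deg f+4d|\alpha|$. Therefore
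\[
 \deg D_\alpha f\le\deg f+4d|\alpha|+C,
\]
where $C$ is also independent of $\alpha$. For $Q=s^j$ we have $(D_\alpha f)^Q=D_{Q\alpha}(f^Q)$. Dividing by $Q$ and taking the limit removes the constant:
\begin{equation}\label{eq:derivative}
 \delta(D_\alpha f)\le\delta(f)+4d|\alpha|.
\end{equation}

\medskip\noindent\textbf{Step 4: Dimension.}
Apply the homomorphism of Step~3 to \eqref{eq:cartier} and reduce modulo $\xi_1^s,\dots,\xi_m^s$. This gives the polynomial identity
\[
 \sum_{\alpha\in J}(D_\alpha f)\,\xi^\alpha=\sum_{\gamma\in J}(x+\xi)^\gamma f_\gamma^{\,s}.
\]
Substitute $\xi=\eta-x$ and compare coefficients of $\eta^\gamma$. We see that $f_\gamma^{\,s}$ is a combination of the $D_\alpha f$, for $\alpha\in J$, with coefficients in $P$ of degree at most $m(s-1)$. Put $\kappa=(4d+1)m=K-1$. By \eqref{eq:derivative},
\[
 s\,\delta(f_\gamma)\le\delta(f)+\kappa(s-1).
\]
Thus each $f\in R_{\kappa+sk}$ is determined by $s^m$ elements of $R_{\kappa+k}$. The space $R_K$ is finite by Step~2, and counting elements gives
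\[
 \dim R_{\kappa+s^j}\le s^{mj}\dim R_K\qquad\text{for all }j.
\]
On the other hand, $R_{\kappa+s^j}$ contains every $f$ with $\deg f\le s^j-C$. For large $j$ its dimension is therefore at least $s^M(s^j-C)^m/m!$. Letting $j$ grow gives $\dim R_K\ge s^M/m!$.
\end{proof}

\subsection{Points and lines}

From now on $s$ is a fixed power of $p$, sufficiently large in terms of $p$, and $q=s^2$.

\begin{prop}\label{prop:lines}
For every $\nu\ge1$ there is a set $\Omega$ of $N=q^{72+144\nu}$ points with $q^3$ partitions, called \emph{directions}, into \emph{lines} parametrized by $\F_q$, such that:
\begin{enumerate}
\item the incidence graph of points and lines has girth greater than $2\nu$;
\item the functions $\Omega\to\F_q$ that have degree at most $q/p-2$ on every line form a space of dimension at least $N/(72!\,q^{72})$.
\end{enumerate}
\end{prop}

\begin{proof}
We use matrices whose entries are polynomials in $t$, taken modulo $t^{\nu+1}$. Let $\sigma$ raise their coefficients to the power $s$ and fix $t$. Over $\F_q$ the map $\sigma$ is an involution, which we also denote by a bar. For $6\times6$ matrices $u,v$, put
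\[
 A(u)=\begin{pmatrix}I&tu\\0&I\end{pmatrix},\qquad
 B(v)=\begin{pmatrix}I&0\\tv&I\end{pmatrix}.
\]
Both $A$ and $B$ turn sums into products, and $A(u)$ commutes with $B(v)$ if $uv=vu=0$.

Embed the field $\F_{q^3}$ in $\Mat_3(\F_q)$. For each of its elements $\alpha$, define
\[
 a_\alpha=\begin{pmatrix}I\\ \alpha\end{pmatrix}\begin{pmatrix}\alpha&-I\end{pmatrix}\in\Mat_6(\F_q).
\]
Then
\[
 a_{\alpha_1}\cdots a_{\alpha_j}=\begin{pmatrix}I\\ \alpha_1\end{pmatrix}(\alpha_1-\alpha_2)\cdots(\alpha_{j-1}-\alpha_j)\begin{pmatrix}\alpha_j&-I\end{pmatrix}.
\]
So $a_\alpha^2=0$, and the product is nonzero whenever consecutive indices differ. For $\lambda\in\F_q$, put
\[
 u_\alpha(\lambda)=A(\lambda a_\alpha)B(\bar\lambda a_\alpha)
 =I+t\begin{pmatrix}0&\lambda\\ \bar\lambda&0\end{pmatrix}\otimes a_\alpha.
\]
Let $\Lambda$ be the group of all $12\times12$ matrices over $\F_q[t]/(t^{\nu+1})$ with constant term $I$. It has order $q^{144\nu}$. Let $\Omega$ be the direct product $\Mat_6(\F_q)\times\Mat_6(\F_q)\times\Lambda$, where the first two groups are additive. The lines of direction $\alpha$ are the left cosets of the subgroup
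\[
 \{(\lambda a_\alpha,\ \lambda\bar a_\alpha,\ u_\alpha(\lambda)):\lambda\in\F_q\}.
\]
Each is parametrized by $\lambda$ after choosing one of its points.

A cycle of length $2j$ in the incidence graph gives a relation $u_{\alpha_1}(\lambda_1)\cdots u_{\alpha_j}(\lambda_j)=I$, in which all $\lambda_i$ are nonzero and consecutive $\alpha_i$ differ. The coefficient of $t^j$ in this product is the tensor product of an invertible $2\times2$ matrix with $a_{\alpha_1}\cdots a_{\alpha_j}\ne0$. Hence $j>\nu$, which proves (1).

For (2), let $x,y$ be $6\times6$ matrices of variables. Let $g,h$ be $12\times12$ matrices with constant term $I$, whose coefficients of $t,\dots,t^\nu$ are further variables. Consider the relations
\begin{equation}\label{eq:lang}
 \sigma(g)=h\,A(x^{(s)})B(-y),\qquad \sigma(h)=g\,B(y^{(s)})A(-x).
\end{equation}
The right sides define an affine transformation of the variables in $g,h$. It is invertible, and both it and its inverse have coefficients of degree at most $s+1$ in $x,y$. So \eqref{eq:lang} has the form \eqref{eq:frob}, with $m=72$, $M=288\nu$ and $d=s+1$.

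Take a point $(x_0,y_0,k)\in\Omega$, put $a=a_\alpha$, and let $\lambda$ be an indeterminate. Define
\begin{equation}\label{eq:line}
 x=x_0+\lambda a,\quad y=y_0+\lambda\bar a,\quad
 g=kA(\lambda a)B(-\bar y_0),\quad h=\bar kB(\lambda\bar a)A(-\bar x_0).
\end{equation}
All entries have degree at most one in $\lambda$. Since $a^2=\bar a^2=0$, we have
\begin{align*}
 hA(x^{(s)})B(-y)&=\bar kB(\lambda\bar a)A(\lambda^s\bar a)B(-\lambda\bar a)B(-y_0)=\bar kA(\lambda^s\bar a)B(-y_0)=\sigma(g),\\
 gB(y^{(s)})A(-x)&=kA(\lambda a)B(\lambda^sa)A(-\lambda a)A(-x_0)=kB(\lambda^sa)A(-x_0)=\sigma(h).
\end{align*}
So \eqref{eq:line} satisfies \eqref{eq:lang}. Setting $\lambda=0$ gives an injection
\[
 (x_0,y_0,k)\longmapsto\bigl(x_0,\ y_0,\ kB(-\bar y_0),\ \bar kA(-\bar x_0)\bigr)
\]
from $\Omega$ to the tuples over $\F_q$ that satisfy \eqref{eq:lang}. It produces $|\Lambda|=s^M$ tuples for each $(x_0,y_0)$. By Step~2 of the proof of Lemma~\ref{lem:functions}, these are all of them.

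For $\lambda\in\F_q$, the tuple \eqref{eq:line} is the image of $(x_0+\lambda a,\ y_0+\lambda\bar a,\ ku_\alpha(\lambda))$. Thus every line of $\Omega$ is of the kind considered in Lemma~\ref{lem:functions}. That lemma applies with $K=72(4s+5)+1$, which is at most $q/p-2$ when $s$ is large. It gives a space of dimension at least $q^{144\nu}/72!$, as claimed.
\end{proof}

\subsection{Choosing the equations}

Call a subset of a line \emph{admissible} if it is the whole line or corresponds to an affine hyperplane of the $\F_p$-vector space $\F_q$. A line has $1+p(q-1)/(p-1)\le2q$ admissible subsets. They behave differently in characteristic $p$ than in any other.

\begin{lem}\label{lem:admissible}
A polynomial over $\F_q$ of degree at most $q/p-2$ sums to zero on every admissible set. For a prime $\ell\ne p$, a function $\F_q\to\F_\ell$ that sums to zero on every admissible set is zero.
\end{lem}

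\begin{proof}
An admissible set $S$ is a coset of an additive subgroup. So $w=\prod_{b\in S\setminus\{a\}}(a-b)$ is the same nonzero element for all $a\in S$. By Lagrange interpolation, the coefficient of degree $|S|-1$ in a polynomial $f$ of degree less than $|S|$ is $w^{-1}\sum_{a\in S}f(a)$. Since $|S|\ge q/p$, the first claim follows.

For the second, add up the sums of $f$ over all affine hyperplanes through a point $a$. The result is $(q/p)f(a)$ plus an integer multiple of the sum over the whole line. Hence $f(a)=0$.
\end{proof}

\begin{prop}\label{prop:system}
One can choose an admissible subset of each line in Proposition~\ref{prop:lines} so that the resulting system has no nonzero solution in any characteristic other than $p$.
\end{prop}

\begin{proof}
In two of the directions, take the whole lines, and call these the \emph{fixed} equations. Split the other directions into two groups of at least $q^3/3$ directions each. On each of their lines choose an admissible subset uniformly and independently.

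Fix one group and a prime $\ell\ne p$. We claim that the equations of this group, together with the fixed equations, have a nonzero solution over $\F_\ell$ with probability at most $N^{-2}$.

Suppose that they have one. Choose a nonzero solution $f$ with minimal support $S$, and put $k=|S|$. We make three observations.
\begin{itemize}
\item A fixed equation that meets $S$ meets it at least twice. So $S$ and these equations induce a subgraph of the incidence graph with minimum degree at least two. By the girth bound, $k>\nu$.
\item By minimality, $S$ is connected in the graph that joins collinear points. That graph has maximum degree at most $q^4$, so it has at most $N(\mathrm{e}q^4)^k$ connected sets of size $k$.
\item By minimality, the solutions supported in $S$ form a space of dimension one. So $S$ and some $k-1$ equations determine $f$ up to a scalar. At most $2q^4k$ admissible sets meet $S$, which leaves at most $\binom{2q^4k}{k-1}\le(2\mathrm{e}q^4)^k$ possibilities for these equations.
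\end{itemize}
Thus, up to a scalar, $f$ belongs to a list of at most $N(2\mathrm{e}^2q^8)^k$ functions with support size $k$. This list does not depend on the random choices.

A function on the list is nonzero on at least $k/q$ lines in each direction, and hence on at least $kq^2/3$ lines of the group. By Lemma~\ref{lem:admissible}, it violates the equation on each such line with probability at least $1/(2q)$. It is therefore a solution with probability at most $\mathrm{e}^{-kq/6}$. For large $q$ we have $2\mathrm{e}^2q^8\mathrm{e}^{-q/6}\le q^{-500}$. The probability in the claim is then at most
\[
 N\sum_{k>\nu}q^{-500k}\le2Nq^{-500(\nu+1)}\le N^{-2}.
\]

Now choose the equations of the first group so that the claim's bad event fails for one prime other than $p$. The incidence matrix of the equations chosen so far then has a nonzero $N\times N$ minor. Each row has at most $q$ ones, so this minor has absolute value at most $q^N$. It has at most $N\log_2q<N^2$ prime divisors. By the claim and a union bound, the second group can be chosen to exclude nonzero solutions modulo each of these primes other than $p$. The minor itself excludes nonzero solutions in characteristic zero and modulo every prime that does not divide it.
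\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the system of Proposition~\ref{prop:system}, which satisfies (S3). Its incidence graph is a subgraph of the incidence graph of points and lines. So it has maximum degree at most $q^3$ and girth $\Omega(\log N)$, which gives (S1). By Lemma~\ref{lem:admissible}, the functions in Proposition~\ref{prop:lines}(2) are solutions over $\F_q$. The solution spaces over $\F_q$ and $\F_p$ have the same dimension, which gives (S2).

For every large $\nu$, Proposition~\ref{prop:transfer} now gives a graph that satisfies (a) and (b) and has $n_\nu$ vertices, where $\log n_\nu=\Theta(\nu)$. Given a large $n$, take the largest $\nu$ with $n_\nu\le n$. Then $\log n=O(\nu)$. Take $\lfloor n/n_\nu\rfloor$ disjoint copies of this graph; they contain at least $n/2$ vertices. Add isolated vertices to reach $n$, and join the components in a chain by bridges. Every cycle lies in one copy, so (a) and (b) still hold after adjusting the constants.
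\end{proof}

\subsection{Consequences}

We return first to the questions from the introduction.

\begin{cor}\label{cor:topology}
There are arbitrarily large connected $1$-planar graphs $G$, with $n$ vertices and $b(G)=3$, such that each of the following has charge $\Omega(\log n)$:
\begin{enumerate}
\item every integral basis, and in particular every weakly fundamental basis;
\item every family of cycles such that gluing a disc along each gives a simply connected space.
\end{enumerate}
\end{cor}

\begin{proof}
Take a graph from Theorem~\ref{thm:main} with $p=3$. It has $b\le3$. It is not planar, since $b_3>2$, and so $b=3$. Both kinds of family generate over $\F_3$; for the second kind this is because a simply connected space has trivial first homology.

As in \cite{source}, we make the graph $1$-planar by drawing it with straight edges in general position and subdividing between consecutive crossings. This preserves all basis numbers and increases the number of vertices at most quadratically.
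\end{proof}

For a graph that has a cycle and positive edge weights, let $w_{\rm dir}\le w_{\rm und}\le w_{\rm int}$ be the minimum total weights of a directed, an undirected and an integral basis.

\begin{cor}\label{cor:weights}
Over all such graphs with $n$ vertices, the supremum of $w_{\rm und}/w_{\rm dir}$ and the supremum of $w_{\rm int}/w_{\rm und}$ are both $\Theta(\log n)$. The lower bounds hold for unit weights and bounded degree.
\end{cor}

\begin{proof}
The family in Theorem~\ref{thm:main}(a) has total length $O(n)$, while any family as in (b) has total length $\Omega(n\log n)$. The cases $p=2$ and $p=3$ give the two lower bounds.

For the upper bounds, delete all bridges and let $W$ be the total weight of the remaining edges. Every basis uses each of these edges, so $w_{\rm dir}\ge W$. Rizzi \cite{rizzi} proved that there is a weakly fundamental basis of weight $O(W\log n)$; see also \cite[Theorem 4.4]{survey}.
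\end{proof}

Finally, as far as boundedness is concerned, $b_0\le b_p$ is the only relation between the basis numbers over different fields.

\begin{cor}
Let $S$ be a nonempty set of characteristics. There is a class of graphs whose basis number is bounded exactly in the characteristics in $S$ if and only if $0\in S$. In that case the bound can be taken to be $3$.
\end{cor}

\begin{proof}
Necessity follows from $b_0\le b_p$. For sufficiency, take the planar graphs together with the graphs of Theorem~\ref{thm:main} for all primes $p\notin S$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A binary cycle basis of charge $2$ forces a plane drawing, and with it a sparse basis over every field. We have shown that a basis of charge $3$ gives no such control. The gap in Theorem~\ref{thm:main} is optimal up to the constant factor. For $p=2$ this is Knauer's bound \cite{knauer}. His proof uses only Rizzi's weakly fundamental bases and rounding in the matroid of cycles, so it applies over any field. Three questions remain open.

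\begin{itemize}
\item Can a minimum weakly fundamental basis be heavier than a minimum integral basis by a factor $\Omega(\log n)$? Our upper bounds pass from a generating family to a basis, a step that is not available over the integers.
\item Does every graph have a weakly fundamental basis of charge $O(\log n)$? By Corollary~\ref{cor:topology}, this would be optimal even for graphs of basis number $3$.
\item The constants in our construction are enormous. What is the smallest graph with basis number $3$ that has no integral basis of charge $3$?
\end{itemize}

\end{document}
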